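\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\QD}{\mathcal{Q}_D}
\newcommand{\spc}{\mathfrak{M}}

\begin{document}

\title[A completed generating function: a short proof of modularity]{A short proof of the modularity of a completed generating function of locally harmonic Maass forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Kane, and Zwegers completed the generating function of the locally harmonic Maass forms $\mathcal{F}_D$ to a real analytic function which has weight $2-2k$ in one variable and weight $k+\frac12$ in the other. They obtained the half-integral weight transformation law by holomorphic projection. In this paper, we give a short and self-contained proof which works in the integral weight variable instead. In that variable, the obstruction to modularity is a negative weight form of polynomial growth whose image under the $\xi$-operator is a cusp form, and Stokes' theorem forces it to vanish. The argument also recovers the transformation law of the Kohnen--Zagier kernel and extends to $k=2$.
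\end{abstract}
\maketitle

\section{Introduction and statement of results}
\noindent
Fix an even integer $k\geq 4$, write $\tau=x+iy$ and $z=u+iv$ for points of the upper half plane $\H$, and put $e(z):=e^{2\pi iz}$. Let $\QD$ consist of the integral binary quadratic forms $Q=[a,b,c]$ with $b^2-4ac=D$. For $D>0$, Zagier \cite{Zagier} introduced the weight $2k$ cusp forms
$$
f_D(\tau):=D^{k-\frac12}\sum_{Q\in\QD}Q(\tau,1)^{-k}.
$$
Kohnen and Zagier \cite{KZ} assembled them into the kernel of the Shimura and Shintani lifts,
$$
\Omega(\tau,z):=\sum_{D>0}f_D(\tau)e(Dz),
$$
which has weight $k+\frac12$ in $z$. Up to a constant factor, $f_D$ is the image under $\xi_{2-2k}:=2iy^{2-2k}\overline{\frac{\partial}{\partial\overline{\tau}}}$ of a \emph{locally harmonic Maass form} found by Bringmann, Kane, and Kohnen \cite{BKK}, namely
$$
\mathcal{F}_D(\tau):=\frac{1}{\beta_k}\sum_{Q\in\QD}\sgn(Q_\tau)\,Q(\tau,1)^{k-1}\,\beta\left(\frac{Dy^2}{|Q(\tau,1)|^2};k-\frac12,\frac12\right).
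$$
Here $\sgn(0):=0$ and
$$
Q_\tau:=\frac{a|\tau|^2+bx+c}{y},\qquad \beta(X;p,q):=\int_0^X\sigma^{p-1}(1-\sigma)^{q-1}d\sigma,\qquad \beta_k:=\beta\left(1;k-\tfrac12,\tfrac12\right).
$$
The summands of $\mathcal{F}_D$ jump across the geodesics $Q_\tau=0$, and the generating function
$$
\Psi(\tau,z):=\sum_{D>0}\mathcal{F}_D(\tau)e(Dz)
$$
fails to be modular in $z$. Bringmann, Kane, and Zwegers \cite{BKZ} discovered that one correction term repairs both defects. With $\Gamma(p;X):=\int_X^\infty\sigma^{p-1}e^{-\sigma}d\sigma$, their completion is $\widehat{\Psi}:=\Psi+\Psi^*$, where
$$
\Psi^*(\tau,z):=-\frac{1}{\sqrt{\pi}}\sum_{\substack{D\in\Z\\ Q\in\QD}}\sgn(Q_\tau)\,Q(\tau,1)^{k-1}\,\Gamma\left(\frac12;4\pi Q_\tau^2v\right)e(Dz).
$$

To state their result, let $\spc_{2-2k}$ be the space of real analytic functions on $\H$ which transform with weight $2-2k$ under $\SL_2(\Z)$. Let $\spc_{k+\frac12}$ be the space of real analytic functions which transform with weight $k+\frac12$ under $\Gamma_0(4)$ and lie in Kohnen's plus space, that is, whose Fourier expansions are supported on indices congruent to $0$ or $1$ modulo $4$. The purpose of this paper is to give a simpler proof of the following theorem.

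\begin{theorem}[Bringmann--Kane--Zwegers]\label{thm:main}
The function $\widehat{\Psi}$ is real analytic on $\H\times\H$. For every $\tau\in\H$ one has $\widehat{\Psi}(\tau,\cdot)\in\spc_{k+\frac12}$, and for every $z\in\H$ one has $\widehat{\Psi}(\cdot,z)\in\spc_{2-2k}$.
\end{theorem}

Along the way we also obtain the second theorem of \cite{BKZ}. It involves the lowering operator $L_z:=v^2\frac{\partial}{\partial\overline{z}}$ and the theta functions
\begin{align*}
\Theta_1(\tau,z)&:=iv^{\frac32}\sum_{\substack{D\in\Z\\ Q\in\QD}}Q(\tau,1)^{k-1}Q_\tau\, e^{-4\pi Q_\tau^2v}e(Dz),\\
\Theta_2(\tau,z)&:=2iv^{\frac12}y^{-2k}\sum_{\substack{D\in\Z\\ Q\in\QD}}Q(\tau,1)^{k}e^{-4\pi Q_\tau^2v}e(Dz),
\end{align*}
the latter of which goes back to Shintani \cite{Shintani}.

\begin{theorem}[Bringmann--Kane--Zwegers]\label{thm:ops}
With $\xi_{2-2k}$ acting on $\tau$, one has
\begin{align}
L_z\widehat{\Psi}(\tau,z)&=\Theta_1(\tau,z),\label{eqn:lower}\\
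\xi_{2-2k}\widehat{\Psi}(\tau,z)&=-2i\,\overline{\Theta_2(\tau,z)}+\frac{2}{\beta_k}\Omega(\tau,-\overline{z}).\label{eqn:xi}
\end{align}
\end{theorem}

The proof of Theorem \ref{thm:main} in \cite{BKZ} fixes $\tau$ and starts from \eqref{eqn:lower}. In the positive weight $k+\frac12$, this equation leaves a holomorphic function of $z$ undetermined. To control it, the authors develop holomorphic projection for non-modular functions, split $\widehat{\Psi}$ by means of an auxiliary point of $\H$ and a lemma from Zwegers' thesis, bound the pieces as $v\to0$, and show that the projection of $\widehat{\Psi}$ is zero.

We instead fix $z$ and $M\in\Gamma_0(4)$, and regard the obstruction
$$
H:=\widehat{\Psi}\big|_{k+\frac12,z}M-\widehat{\Psi}
$$
as a function of $\tau$. As such it is already modular, and its weight is negative. When $\xi_{2-2k}H$ is computed from \eqref{eqn:xi}, the theta function cancels and a cusp form remains. An application of Stokes' theorem then gives $H=0$. None of the steps listed in the previous paragraph is needed, and neither is the modularity of $\Theta_1$. The one growth estimate required is a crude comparison with $\sum_{n\in\Z^3\setminus\{0\}}\|n\|^{-k}$.

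\begin{remarks}\leavevmode
\begin{enumerate}
\item We use only textbook facts, chiefly Poisson summation for a Gaussian, Stokes' theorem, Weyl's lemma, and the vanishing of holomorphic modular forms of negative weight. In particular, the modularity of $\Omega$ in $z$ is a consequence of the proof and not an input.
\item The cancellation of the jumps and the termwise derivatives behind Theorem \ref{thm:ops} are due to \cite{BKZ}, and the Stokes argument is a special case of the pairing of Bruinier and Funke \cite[Proposition 3.5]{BF}. We reprove both. Our contribution is the observation that they suffice for Theorem \ref{thm:main}.
\item The work closest in spirit is that of Bringmann, Ehlen, and Schwagenscheidt \cite{BES}. There, normalized preimages of theta functions under lowering in the integral weight variable inherit modularity in the other variable. Those preimages are built from regularized inner products with truncated Poincar\'e series, following Ehlen and Sankaran \cite{ES}. Regularized theta lifts also produce the $\mathcal{F}_D$ themselves \cite{BKV,CF}.
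\item Another approach to series such as $\Omega$ is the criterion of Vign\'eras \cite{Vigneras} for kernels which are not Schwartz functions (see also \cite{MRS}). It requires a second order differential equation in $(a,b,c)$ and the integrability of second derivatives. We use neither the criterion nor such computations.
\end{enumerate}
\end{remarks}

Section \ref{sec:theta} contains what we need about $\Theta_1$ and $\Theta_2$, and Section \ref{sec:vanish} contains the vanishing criterion. In Section \ref{sec:converge} we write $\widehat{\Psi}$ as a convergent sum of smooth functions. Both theorems are then proved in Section \ref{sec:modular}.

\section{Indefinite theta functions}\label{sec:theta}
Given $\tau\in\H$, we attach to a real form $Q=[a,b,c]$ of discriminant $D$ the quantities
$$
w:=\frac{Q(\tau,1)}{y}\in\C,\qquad t:=Q_\tau\in\R,\qquad r:=\sqrt{|w|^2+t^2}.
$$
Expanding the definitions gives
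\begin{equation}\label{eqn:wt}
w=t-2ay+i(2ax+b),\qquad |w|^2-t^2=D,\qquad \frac{\partial t}{\partial\overline{\tau}}=\frac{Q(\tau,1)}{2iy^2}.
\end{equation}
In particular $r^2=D+2t^2=2|w|^2-D$. For $A\geq1$, let $S_A:=\{\tau\in\H:|x|\leq A,\ y\geq 1/A\}$. On $S_A$, the first identity in \eqref{eqn:wt} shows that $a\ll_A r/y$ and then that $b\ll_A r$. Hence $c=yt-a|\tau|^2-bx\ll_A yr$, and so
\begin{equation}\label{eqn:norm}
\|Q\|:=\max(|a|,|b|,|c|)\ll_A yr\qquad(\tau\in S_A).
\end{equation}
Thus $Q\mapsto(w,t)$ is a linear isomorphism $\R^3\to\C\times\R$, and $r^2$ is positive definite in $Q$.

Recall that $\theta(z):=\sum_{n\in\Z}e(n^2z)$ has no zeros in $\H$ and satisfies $\theta(z)=(-2iz)^{-\frac12}\theta\left(-\frac{1}{4z}\right)$, with the principal branch. By definition, a function $f$ has weight $k+\frac12$ for $\Gamma_0(4)$ if $f/\theta^{2k+1}$ is invariant under $\Gamma_0(4)$. The following lemma is classical (see \cite{Shintani}), and we include the standard proof.

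\begin{lemma}\label{lem:theta}\leavevmode
\begin{enumerate}
\item The series $\Theta_1$ and $\Theta_2$ converge absolutely and locally uniformly to real analytic functions on $\H\times\H$.
\item For each $\tau\in\H$, the function $\Theta_2(\tau,\cdot)$ has weight $k+\frac12$ for $\Gamma_0(4)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The general term of either series is a polynomial in $(a,b,c)$ times $e^{2\pi iDu-2\pi r^2v}$. The exponent is a quadratic form in $(a,b,c)$ with negative definite real part, and its coefficients, like those of the polynomial, are real analytic in $(x,y,u,v)$. The real part stays uniformly negative definite when $(x,y,u,v)$ varies in a small complex neighborhood of a given point. The series converge absolutely and uniformly there, so their sums are holomorphic in $(x,y,u,v)$.

(2) Let $\Lambda\subset\C\times\R$ be the lattice of integral forms. Then
$$
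\Theta_2(\tau,z)=2iy^{-k}\sum_{(w,t)\in\Lambda}\varphi_z(w,t),\qquad \varphi_z(w,t):=v^{\frac12}w^ke\left(z|w|^2-\overline{z}t^2\right).
$$
We take Fourier transforms with respect to the pairing $\re(w\overline{w'})-tt'=bb'-2ac'-2a'c$. The dual lattice $\Lambda'$ consists of the forms $[\frac a2,b,\frac c2]$ with $a,b,c\in\Z$. These have integral discriminant, so $\sum_{\Lambda'}\varphi_z$, like $\sum_\Lambda\varphi_z$, has period $1$ in $z$. With $dw$ denoting Lebesgue measure on $\C$, we have the Gaussian integrals
\begin{align*}
\int_\C w^ke\left(z|w|^2-\re(w\overline{w'})\right)dw&=(-2iz)^{-1}\left(\frac{w'}{2z}\right)^ke\left(-\frac{|w'|^2}{4z}\right),\\
\int_\R e\left(-\overline{z}t^2+tt'\right)dt&=(2i\overline{z})^{-\frac12}\,e\left(\frac{t'^2}{4\overline{z}}\right),
\end{align*}
where the first follows from the case $k=0$ by differentiating $k$ times in $\overline{w'}$. Since $-\frac1{4z}$ has imaginary part $v/|2z|^2$, the Fourier transform of $\varphi_z$ is $(-i)^k(-2iz)^{-k-\frac12}\varphi_{-1/(4z)}$. Poisson summation therefore gives
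$$
\Theta_2(\tau,z)=(-2iz)^{-k-\frac12}P\left(-\frac{1}{4z}\right)
$$
for a function $P$ of period $1$. Hence $\Theta_2(\tau,z)/\theta(z)^{2k+1}$ has period $1$ both in $z$ and in $-\frac1{4z}$. In other words, it is invariant under $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\4&1\end{smallmatrix}\right)$, which generate $\Gamma_0(4)/\{\pm1\}$.
\end{proof}

\section{Vanishing in negative weight}\label{sec:vanish}
The next proposition takes the place of holomorphic projection. Its proof is the Stokes argument of Bruinier and Funke \cite{BF}.

\begin{proposition}\label{prop:vanish}
Let $H\in\spc_{2-2k}$ and $g:=\xi_{2-2k}H$. Suppose that $g$ is holomorphic and that, for some $N$, one has $H(\tau)=O(y^N)$ and $g(\tau)\to0$ as $y\to\infty$, uniformly for $|x|\leq\frac12$. Then $H=0$.
\end{proposition}
\begin{proof}
By the chain rule $g$ has weight $2k$. It is therefore a cusp form, and $g(\tau)=O(e^{-2\pi y})$. The differential form $Hg\,d\tau$ is invariant under $\SL_2(\Z)$, and
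$$
d(Hg\,d\tau)=\frac{\partial H}{\partial\overline{\tau}}\,g\,d\overline{\tau}\wedge d\tau=-|g|^2y^{2k-2}\,dx\wedge dy.
$$
For $T>1$, we apply Stokes' theorem on $F_T:=\{\tau\in\H:|x|\leq\frac12,\ |\tau|\geq1,\ y\leq T\}$. By invariance, the two vertical sides cancel, as do the two halves of the arc. This leaves
$$
\int_{F_T}|g|^2y^{2k-2}\,dx\,dy=\int_{-\frac12}^{\frac12}H(x+iT)g(x+iT)\,dx=O\left(T^Ne^{-2\pi T}\right).
$$
Letting $T\to\infty$ gives $g=0$, so $H$ is holomorphic on $\H$. Because it grows at most polynomially, it is also holomorphic at the cusp. A holomorphic modular form of weight $2-2k<0$ is zero.
\end{proof}

\section{Convergence and cancellation of singularities}\label{sec:converge}
We combine the contributions of each form $Q$ to $\Psi$ and $\Psi^*$. The substitutions $\sigma=4\pi vs^2$ and, for $D>0$, $\sigma=D/(D+s^2)$ give
\begin{equation}\label{eqn:tails}
\begin{aligned}
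\frac{1}{\sqrt\pi}\,\Gamma\left(\frac12;4\pi t^2v\right)&=4\sqrt{v}\int_{|t|}^\infty e^{-4\pi vs^2}ds,\\
\frac{1}{\beta_k}\,\beta\left(\frac{D}{D+t^2};k-\frac12,\frac12\right)&=\frac{2}{\beta_k}\int_{|t|}^\infty\frac{D^{k-\frac12}}{(D+s^2)^k}\,ds.
\end{aligned}
\end{equation}
Accordingly, we set
$$
\rho_D(s;v):=4\sqrt{v}\,e^{-4\pi vs^2}-\frac{2}{\beta_k}\frac{D^{k-\frac12}}{(D+s^2)^k},\qquad h_D(t;v):=-\sgn(t)\int_{|t|}^\infty\rho_D(s;v)\,ds,
$$
where the second term of $\rho_D$ is omitted if $D\leq0$. Since $|Q(\tau,1)|^2=y^2(D+Q_\tau^2)$, we have
\begin{equation}\label{eqn:sum}
\widehat{\Psi}=\sum_{Q\neq0}\phi_Q,\qquad \phi_Q(\tau,z):=Q(\tau,1)^{k-1}h_D(Q_\tau;v)e(Dz).
\end{equation}
Here $Q$ runs over all nonzero integral forms and $D$ is its discriminant. The rearrangement is justified by Proposition \ref{prop:converge} below.

\begin{lemma}\label{lem:smooth}
For $Q\neq0$, the function $\phi_Q$ is smooth on $\H\times\H$ and satisfies
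\begin{align*}
L_z\phi_Q&=iv^{\frac32}Q(\tau,1)^{k-1}Q_\tau\, e^{-4\pi Q_\tau^2v}e(Dz),\\
\xi_{2-2k}\phi_Q&=-4v^{\frac12}y^{-2k}\,\overline{Q(\tau,1)^ke^{-4\pi Q_\tau^2v}e(Dz)}+\frac{2}{\beta_k}\frac{D^{k-\frac12}}{Q(\tau,1)^k}e(-D\overline{z}),
\end{align*}
where the last term is omitted if $D\leq0$.
\end{lemma}
\begin{proof}
Suppose first that $D>0$. Both lines of \eqref{eqn:tails} equal $1$ at $t=0$, so $\int_0^\infty\rho_D(s;v)\,ds=0$. As $\rho_D$ is even in $s$, it follows that $h_D(t;v)=\int_0^t\rho_D(s;v)\,ds$ for all real $t$, and this is smooth. If $D\leq0$, then $2Q_\tau^2=r^2-D>0$, so $h_D$ is only evaluated at $t\neq0$, where it is smooth. In both cases
$$
\frac{\partial h_D}{\partial v}=2tv^{-\frac12}e^{-4\pi t^2v},\qquad \frac{\partial h_D}{\partial t}=\rho_D(t;v).
$$
The first equation gives $L_z\phi_Q$. The second, together with \eqref{eqn:wt}, gives
$$
\xi_{2-2k}\phi_Q=-y^{-2k}\,\overline{Q(\tau,1)}^{\,k}\rho_D(Q_\tau;v)\,e(-D\overline{z}).
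$$
It remains to insert the definition of $\rho_D$ and to use $y^2(D+Q_\tau^2)=|Q(\tau,1)|^2$.
\end{proof}

\begin{proposition}\label{prop:converge}
The series over $Q$ defining $\Psi$, $\Psi^*$, and $\Omega$ converge absolutely and locally uniformly on $\H\times\H$. In particular, $\widehat{\Psi}$ is continuous and $\Omega$ is holomorphic. For fixed $z$, one has $\widehat{\Psi}(\tau,z)=O(y^{2k-1})$ and $\Omega(\tau,z)\to0$ as $y\to\infty$, uniformly for $|x|\leq\frac12$.
\end{proposition}
\begin{proof}
Let $Q\neq0$, let $\tau\in S_A$, and let $z$ lie in a compact set $K\subset\H$. Implied constants depend only on $k$, $A$, and $K$. For $s\geq|t|$ we have $D+2s^2\geq r^2+(s-|t|)^2>0$, and we claim that
\begin{equation}\label{eqn:rho}
|\rho_D(s;v)e(Dz)|\ll\left(D+2s^2\right)^{-k}.
\end{equation}
Indeed, the first term of $\rho_D$ contributes $4\sqrt{v}\,e^{-2\pi v(D+2s^2)}$. For the second term, where $D>0$, we use $D^{k-\frac12}e^{-2\pi Dv}\ll1$ and $D+2s^2\leq2(D+s^2)$. Integrating \eqref{eqn:rho} and applying $|Q(\tau,1)|\leq yr$ and \eqref{eqn:norm}, we obtain
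$$
|\phi_Q|\ll(yr)^{k-1}\int_0^\infty\frac{d\sigma}{(r^2+\sigma^2)^k}\ll y^{k-1}r^{-k}\ll y^{2k-1}\|Q\|^{-k}.
$$
The two terms of $\rho_D$ were estimated separately, so this bound holds for the summands of $\Psi$ and of $\Psi^*$ individually. For $D>0$ we have $r^2\leq2|w|^2$, and hence also
$$
\left|D^{k-\frac12}Q(\tau,1)^{-k}e(Dz)\right|\ll(yr)^{-k}\ll\|Q\|^{-k}.
$$
Since $k>3$, the sum $\sum_{Q\neq0}\|Q\|^{-k}$ is finite. This proves the convergence and the bound for $\widehat{\Psi}$. It also shows that $\Omega$ converges uniformly on $S_A\times K$. Each summand of $\Omega$ tends to $0$ as $y\to\infty$, because the polynomial $Q(\tau,1)$ is nonconstant when $D>0$. Hence $\Omega$ tends to $0$ as well.
\end{proof}

\section{Modularity and the $\xi$-operator}\label{sec:modular}
We begin with the differential equations, since they also yield real analyticity.

\begin{proof}[Proof of Theorem \ref{thm:ops}]
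Sum the identities of Lemma \ref{lem:smooth} over $Q\neq0$. By Lemma \ref{lem:theta} (1) and Proposition \ref{prop:converge}, both \eqref{eqn:sum} and the differentiated series converge locally uniformly. Thus \eqref{eqn:lower} and \eqref{eqn:xi} hold in the sense of distributions, and their right hand sides are real analytic.

We deduce that $\widehat{\Psi}$ is real analytic, so that the identities hold pointwise. Near a given point, expand $\partial\widehat{\Psi}/\partial\overline{\tau}$ as a power series in $\tau,\overline{\tau},z,\overline{z}$, and let $G_1$ be its termwise antiderivative in $\overline{\tau}$. The real analytic function $\partial(\widehat{\Psi}-G_1)/\partial\overline{z}$ is annihilated by $\partial/\partial\overline{\tau}$, so its power series does not involve $\overline{\tau}$. Let $G_2$ be its termwise antiderivative in $\overline{z}$. The continuous function $\widehat{\Psi}-G_1-G_2$ is then annihilated by $\partial/\partial\overline{\tau}$ and $\partial/\partial\overline{z}$, and is holomorphic by Weyl's lemma.
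\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Real analyticity has just been shown, and the plus space condition holds because every discriminant is $0$ or $1$ modulo $4$. The definition of $\phi_Q$ gives
$$
\phi_{[a,b,c]}(\tau+1,z)=\phi_{[a,2a+b,a+b+c]}(\tau,z),\qquad \phi_{[a,b,c]}\left(-\tfrac1\tau,z\right)=\tau^{2-2k}\phi_{[c,-b,a]}(\tau,z).
$$
Summing over $Q$ shows that $\widehat{\Psi}(\cdot,z)\in\spc_{2-2k}$ for every $z$.

Now fix $z\in\H$ and $M\in\Gamma_0(4)$, put $J:=(\theta(z)/\theta(Mz))^{2k+1}$, and consider
$$
H(\tau):=J\,\widehat{\Psi}(\tau,Mz)-\widehat{\Psi}(\tau,z).
$$
Since $J$ does not depend on $\tau$, we have $H\in\spc_{2-2k}$. Lemma \ref{lem:theta} (2) says that $J\,\Theta_2(\tau,Mz)=\Theta_2(\tau,z)$. As $\xi_{2-2k}$ is antilinear, \eqref{eqn:xi} therefore gives
\begin{equation}\label{eqn:xiH}
\xi_{2-2k}H(\tau)=\frac{2}{\beta_k}\left(\overline{J}\,\Omega\left(\tau,-\overline{Mz}\right)-\Omega(\tau,-\overline{z})\right).
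\end{equation}
By Proposition \ref{prop:converge}, this function is holomorphic in $\tau$ and tends to $0$ as $y\to\infty$, while $H(\tau)=O(y^{2k-1})$. Proposition \ref{prop:vanish} yields $H=0$, which is the weight $k+\frac12$ transformation law.
\end{proof}

\begin{remarks}\leavevmode
\begin{enumerate}
\item Since $H=0$, the right hand side of \eqref{eqn:xiH} vanishes. In view of $\overline{\Omega(\tau,-\overline{z})}=\Omega(-\overline{\tau},z)$, this recovers the result of \cite{KZ} that $\Omega$ transforms with weight $k+\frac12$ in $z$.
\item Both theorems also hold for $k=2$, a case which is excluded in \cite{BKZ}. We used $k\geq4$ only to sum $\|Q\|^{-k}$. Because $|D|\leq r^2\leq D+2s^2$, the exponential factors allow us to insert a further factor $(1+|D|)^{-2}$ in \eqref{eqn:rho} and in the two termwise bounds which follow it. It thus suffices to show that $\sum_{0\neq Q\in\QD}\|Q\|^{-2}\ll1$ uniformly in $D$. This follows by dyadic summation, since only $O(R^{3/2})$ forms $Q\in\QD$ have $\|Q\|\leq R$, for $R\geq 1$. Indeed, $O(R)$ of them have $ac=0$. For the others, each of the $O(R)$ values of $b$ determines the nonzero integer $ac=O(R^2)$, which has $O(R^{1/2})$ divisors.
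\end{enumerate}
\end{remarks}

\begin{thebibliography}{99}
\bibitem{BES} K. Bringmann, S. Ehlen, and M. Schwagenscheidt, \emph{On the modular completion of certain generating functions}, arXiv:1804.07589.
\bibitem{BKK} K. Bringmann, B. Kane, and W. Kohnen, \emph{Locally harmonic Maass forms and the kernel of the Shintani lift}, arXiv:1206.1100.
\bibitem{BKV} K. Bringmann, B. Kane, and M. Viazovska, \emph{Theta lifts and local Maass forms}, Math. Res. Lett. \textbf{20} (2013), 213--234.
\bibitem{BKZ} K. Bringmann, B. Kane, and S. Zwegers, \emph{On a completed generating function of locally harmonic Maass forms}, Compos. Math. \textbf{150} (2014), 749--762; arXiv:1206.1102.
\bibitem{BF} J. H. Bruinier and J. Funke, \emph{On two geometric theta lifts}, Duke Math. J. \textbf{125} (2004), 45--90.
\bibitem{CF} J. Crawford and J. Funke, \emph{The Shimura--Shintani correspondence via singular theta lifts and currents}, arXiv:2112.11379.
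\bibitem{ES} S. Ehlen and S. Sankaran, \emph{On two arithmetic theta lifts}, arXiv:1607.06545.
\bibitem{KZ} W. Kohnen and D. Zagier, \emph{Values of $L$-series of modular forms at the center of the critical strip}, Invent. Math. \textbf{64} (1981), 175--198.
\bibitem{MRS} A. Mono, L. Rolen, and J. Stumpenhusen, \emph{On a divisor modular form and a theta lift}, arXiv:2509.01378.
\bibitem{Shintani} T. Shintani, \emph{On construction of holomorphic cusp forms of half integral weight}, Nagoya Math. J. \textbf{58} (1975), 83--126.
\bibitem{Vigneras} M.-F. Vign\'eras, \emph{S\'eries th\^eta des formes quadratiques ind\'efinies}, in Modular functions of one variable VI, Lecture Notes in Math. \textbf{627}, Springer, 1977, 227--239.
\bibitem{Zagier} D. Zagier, \emph{Modular forms associated to real quadratic fields}, Invent. Math. \textbf{30} (1975), 1--46.
\end{thebibliography}

\end{document}
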